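\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\KP}{\operatorname{KP}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lspan}{\operatorname{span}}
\newcommand{\image}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

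\title[Hilbert functions and graded $K$-theory]{Hilbert functions and the graded $K$-theory of Kumjian--Pask algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hazrat, Mukherjee, Pask and Sardar proved that, for a row-finite $k$-graph $\Lambda$ without sources, the graded homology $H_0^{\gr}(\G_\Lambda)$ and the graded Grothendieck group $K_0^{\gr}(\KP_\F(\Lambda))$ are isomorphic as ordered $\ZZ[\ZZ^k]$-modules. We give a short proof from the definitions. To a graded module we attach a Hilbert function, and to a homology class a weighted count of paths. These two maps embed the groups into one group of germs of functions, with the same image. No previous computation of either group is used.

The Hilbert function also gives a short proof of the same authors' theorem that bridging homomorphisms of graded Grothendieck groups lift to the algebras. The lift is given by an explicit formula.
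\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec intro}

The graded Grothendieck group connects Leavitt path algebras with symbolic dynamics and with the homology of groupoids. Hazrat \cite{Haz} proposed it as a classifying invariant. A recent preprint of Bilich and Dor-On \cite{BD} gives counterexamples to that conjecture, but the invariant has two useful properties. It agrees with the graded zeroth homology of the graph groupoid \cite{HL}. Moreover, for finite graphs, its pointed order-preserving module maps all come from graded algebra homomorphisms \cite{Arnone,Vas,Brix}.

Hazrat, Mukherjee, Pask and Sardar \cite{HMPS} established higher-rank versions of both properties. Let $\Lambda$ be a row-finite $k$-graph without sources and $\F$ a field. Their homology theorem \cite[Theorem 4.6]{HMPS} gives a $\ZZ[\ZZ^k]$-module isomorphism
\[
H_0^{\gr}(\G_\Lambda)\cong K_0^{\gr}(\KP_\F(\Lambda))
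\]
and identifies both positive cones with the talented monoid $T_\Lambda$. Their lifting theorem \cite[Theorem 6.12]{HMPS} says that, for $k$-graphs with finitely many vertices, every \emph{bridging} homomorphism of graded Grothendieck groups is induced by a unital graded homomorphism of Kumjian--Pask algebras. Our purpose is to give simpler proofs of these two theorems in their full generality. We do not revisit the results of \cite{HMPS} on graph moves.

Our first objective is the homology theorem. There are two proofs in \cite{HMPS}, one through a presentation of $C_c(\Lambda^\infty,\ZZ)$ and one through type semigroups. Both import the identification of $T_\Lambda$ with the monoid of graded projective modules \cite{AHLS,HMPS0}. This in turn rests on an equivalence with the modules over a skew-product algebra, and on the ultramatricial structure of that algebra. A third proof can be assembled from the same equivalence, the fact that the skew product of $\G_\Lambda$ is an AF groupoid \cite[\S6]{FKPS}, and the comparison of $H_0$ with $K_0$ for AF groupoids; see \cite[Theorem 4.10]{Matui}, \cite{FKPS,Lima} and, for Steinberg algebras, \cite{CH}.

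The proof of Theorem \ref{th homology} uses none of these results. Take finitely many homogeneous generators of a graded module and multiply them by paths until they reach degree $\N$. For large $\N$, the vector space spanned by these products does not depend on the generators, because a long path absorbs any given ghost path. Its dimension vector is therefore an additive invariant, which we call the Hilbert function. The same observation shows that every finitely generated graded projective module is a sum of shifted vertex modules. On the homology side, the matching invariant is given by a linear formula. The isomorphism follows by comparing the two on generators.

The absorption of ghost paths is a familiar computation, which also underlies the AF property of skew products \cite[Lemma 5.4]{KP}. The closest precedent we know for our use of it is due to Smith \cite[Theorem 1.3 and Proposition 3.2]{Smith}. He relates graded modules over Leavitt path algebras to tails of graded modules over path algebras, and shows that sufficiently high tails of finitely presented modules are sums of shifted vertex modules. The germs that we obtain form a concrete model of the direct limit of vertex matrices used by Evans \cite{Evans}.

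Our second objective is the lifting theorem. The proof in \cite{HMPS} builds a higher-rank version of the bridging bimodule of Abrams, Ruiz and Tomforde \cite{ART}, checks its coherence by tensor calculations, and then extracts a homomorphism using \cite{Brix}. For related constructions, see the $C^*$-correspondences of $k$-morphs \cite{KPS} and the bimodules of groupoid correspondences \cite{MRY}. In Theorem \ref{th lifting} we write the homomorphism down. An equality of Hilbert functions gives a bijection between two finite sets of paths, and this bijection and the bridging data determine the image of each edge. The idea of building lifts from bijections between sets of paths is due, in rank one, to Arnone \cite{Arnone}.

In \S\ref{sec basics} we fix notation and list the standard facts that we use. The homology theorem is proved in \S\ref{sec homology} and the lifting theorem in \S\ref{sec lifting}. We close in \S\ref{sec future} with a question that our method leaves open.

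\section{Basic concepts}\label{sec basics}

Throughout, $\F$ is a field, and $\ZZ^k$ has the coordinatewise order and standard basis $\e_1,\dots,\e_k$. A statement holds \emph{for $\N\gg0$} if there is $\N_0\in\ZZ^k$ such that it holds for all $\N\ge\N_0$.

\subsection{Higher-rank graphs and their algebras}
A \emph{$k$-graph} \cite{KP} is a countable category $\Lambda$ with a functor $d:\Lambda\to\NN^k$ such that each path (morphism) of degree $\m+\n$ is uniquely a product $\mu\nu$ with $d(\mu)=\m$ and $d(\nu)=\n$. We write $\Lambda^\n=d^{-1}(\n)$, identify $\Lambda^0$ with the set of vertices (objects), and call the paths of degree $\e_1,\dots,\e_k$ \emph{edges}. The set $v\Lambda^\n$ consists of the $\lambda\in\Lambda^\n$ with range $r(\lambda)=v$, and $v\Lambda^\n w$ of those which also have source $s(\lambda)=w$. All our $k$-graphs are \emph{row-finite without sources}: every $v\Lambda^\n$ is finite and nonempty.

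The \emph{Kumjian--Pask algebra} $A=\KP_\F(\Lambda)$ is the $\F$-algebra with generators $s_\lambda,s_\lambda^*$ for $\lambda\in\Lambda$, where $s_v=s_v^*=:p_v$ for $v\in\Lambda^0$, and relations
\begin{enumerate}
\item[(KP1)] $p_vp_w=\delta_{v,w}p_v$;
\item[(KP2)] $s_\lambda s_\mu=s_{\lambda\mu}$ and $s_\mu^*s_\lambda^*=s_{\lambda\mu}^*$ if $s(\lambda)=r(\mu)$;
\item[(KP3)] $s_\lambda^*s_\mu=\delta_{\lambda,\mu}p_{s(\lambda)}$ if $d(\lambda)=d(\mu)$;
\item[(KP4)] $p_v=\sum_{\lambda\in v\Lambda^\n}s_\lambda s_\lambda^*$ for $\n\in\NN^k$.
\end{enumerate}
By the symmetry of the relations, $s_\lambda\mapsto s_\lambda^*$ extends to an $\F$-linear involution of $A$. We take two facts from \cite[Theorem 3.4]{ACHR}: each $p_v$ is nonzero, and $A$ is $\ZZ^k$-graded by
\[
A_\n=\lspan_\F\{s_\alpha s_\beta^*\mid s(\alpha)=s(\beta),\ d(\alpha)-d(\beta)=\n\}.
\]

\subsection{The path groupoid and its graded homology}\label{ssec groupoid}
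We recall the following from \cite[\S2]{KP}. The infinite path space $\Lambda^\infty$ has a basis of nonempty compact open sets $Z(\lambda)$, where $Z(\lambda)$ consists of the infinite paths beginning with $\lambda$. The path groupoid $\G_\Lambda$ has unit space $\Lambda^\infty$ and a basis of compact open bisections
\[
Z(\lambda,\mu)=\{(\lambda z,\,d(\lambda)-d(\mu),\,\mu z)\mid z\in Z(s(\lambda))\},\qquad s(\lambda)=s(\mu).
\]
In the skew product $\G_\Lambda\times\ZZ^k$, the arrow $((x,\m,y),\n)$ has range $(x,\n)$ and source $(y,\n+\m)$. The \emph{graded zeroth homology} $H_0^{\gr}(\G_\Lambda)$ \cite{HL} is the cokernel of
\[
\partial=s_*-r_*:C_c(\G_\Lambda\times\ZZ^k,\ZZ)\longrightarrow C_c(\Lambda^\infty\times\ZZ^k,\ZZ),
\]
where $\partial 1_U=1_{s(U)}-1_{r(U)}$ for a compact open bisection $U$. Its positive cone $H_0^{\gr}(\G_\Lambda)^+$ consists of the classes of nonnegative functions. We put $\chi_{\lambda,\n}:=1_{Z(\lambda)\times\{\n\}}$. The group $\ZZ^k$ acts by translation, so that ${}^\m\chi_{\lambda,\n}=\chi_{\lambda,\n+\m}$.

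\subsection{The graded Grothendieck group and the talented monoid}
Modules are graded right $A$-modules $M$ with $MA=M$. Thus each $x\in M$ is the sum of the elements $xp_v$, only finitely many of which are nonzero. Shifts are given by $M(\n)_\m=M_{\n+\m}$, and we put
\[
P_{v,\n}:=(p_vA)(-\n),
\]
so that the generator $p_v$ of $P_{v,\n}$ has degree $\n$. A finitely generated module is a quotient of a finite direct sum of modules $P_{v,\n}$. The finitely generated graded projective modules are therefore the direct summands of such sums.

The group $K_0^{\gr}(A)$ is the group completion of the monoid of graded isomorphism classes of these projective modules. Its positive cone consists of the classes $[P]$, and $\ZZ^k$ acts by ${}^\m[P]=[P(-\m)]$. With this sign, which is the one used in \cite[\S6.3]{HMPS}, we have ${}^\m[P_{v,\n}]=[P_{v,\n+\m}]$.

The \emph{talented monoid} $T_\Lambda$ is the commutative monoid with generators $v(\n)$, for $v\in\Lambda^0$ and $\n\in\ZZ^k$, and relations
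\begin{equation}\label{talrel}
v(\n)=\sum_{\lambda\in v\Lambda^{\N-\n}}s(\lambda)(\N)\qquad(\N\ge\n).
\end{equation}
By unique factorisation, it is equivalent to impose these only for $\N=\n+\e_i$. The action of $\ZZ^k$ is ${}^\m v(\n)=v(\n+\m)$. The classes $[P_{v,\n}]$ satisfy \eqref{talrel}, since by (KP3) and (KP4) the graded map
\begin{equation}\label{expand}
\bigoplus_{\lambda\in v\Lambda^{\N-\n}}P_{s(\lambda),\N}\longrightarrow P_{v,\n},\qquad (a_\lambda)\longmapsto\sum_\lambda s_\lambda a_\lambda,
\end{equation}
has the inverse $a\mapsto(s_\lambda^*a)$.

\section{Comparing graded $K$-theory with graded homology}\label{sec homology}

\subsection{Germs of path counts}
Let $\ZZ\Lambda^0$ be the free abelian group on $\Lambda^0$. Let $\D$ be the group of all functions $\ZZ^k\to\ZZ\Lambda^0$, modulo those which vanish for $\N\gg0$. We call its elements \emph{germs}. Define $c_{v,\n}\in\D$ by
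\[
c_{v,\n}(\N):=\sum_{\lambda\in v\Lambda^{\N-\n}}s(\lambda)\qquad(\N\ge\n).
\]

\begin{lem}\label{lem injective}
Let $G$ be an abelian group (respectively, a commutative monoid), generated as such by elements $x_{v,\n}$ satisfying the relations \eqref{talrel}. Then any homomorphism $h:G\to\D$ with $h(x_{v,\n})=c_{v,\n}$ for all $v,\n$ is injective.
\end{lem}

\begin{proof}
Let $\theta_\N$ be the homomorphism from $\ZZ\Lambda^0$ (respectively, $\NN\Lambda^0$) to $G$ sending $w$ to $x_{w,\N}$. When $x$ is a generator, \eqref{talrel} says that
\[
x=\theta_\N\big(h(x)(\N)\big)\qquad\text{for }\N\gg0.
\]
By additivity this holds for every $x\in G$. Hence $h(x)$ determines $x$.
\end{proof}

\subsection{The Hilbert function of a graded module}
For a finite set $E$ of nonzero homogeneous generators of a module $M$, and for $\N\in\ZZ^k$, put
\[
E_\N:=\lspan_\F\{xs_\lambda\mid x\in E,\ \lambda\in\Lambda,\ \deg x+d(\lambda)=\N\}\subseteq M_\N.
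\]
This space is finite-dimensional by row-finiteness, and $E_\N=\bigoplus_{w\in\Lambda^0}E_\N p_w$.

\begin{lem}\label{lem independent}
If $E$ and $E'$ are two such generating sets of $M$, then $E_\N=E'_\N$ for $\N\gg0$.
\end{lem}

\begin{proof}
Write each $y\in E'$ as a linear combination of terms $xs_\alpha s_\beta^*$ of degree $\deg y$, with $x\in E$ and $s(\alpha)=s(\beta)$. Suppose that $\N\ge\deg y+d(\beta)$ for each of these finitely many terms. Given a term and $\lambda\in\Lambda^{\N-\deg y}$, factor $\lambda=\beta'\nu$ with $d(\beta')=d(\beta)$. By (KP3), the product $xs_\alpha s_\beta^*s_\lambda$ is $xs_{\alpha\nu}\in E_\N$ if $\beta'=\beta$, and is zero otherwise. So $ys_\lambda\in E_\N$, and hence $E'_\N\subseteq E_\N$. The other inclusion follows by symmetry.
\end{proof}

\begin{dfn}\label{def Hilbert}
The \emph{Hilbert function} of a finitely generated module $M$ is the germ $h(M)\in\D$ given by
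\[
h(M)(\N):=\sum_{w\in\Lambda^0}\dim_\F(E_\N p_w)\,w.
\]
\end{dfn}

By Lemma \ref{lem independent}, $h(M)$ depends only on the graded isomorphism class of $M$. Taking the union of generating sets shows that $h(M\oplus M')=h(M)+h(M')$. We therefore have a homomorphism $h:K_0^{\gr}(A)\to\D$.

\begin{prop}\label{pro K}
The classes $[P_{v,\n}]$ generate the positive cone of $K_0^{\gr}(A)$ as a monoid. The homomorphism $h:K_0^{\gr}(A)\to\D$ sends $[P_{v,\n}]$ to $c_{v,\n}$ and is injective.
\end{prop}

\begin{proof}
For $M$ and $E$ as above, consider the graded multiplication map
\[
\mu_\N:\bigoplus_{w\in\Lambda^0}E_\N p_w\otimes_\F p_wA\longrightarrow M,\qquad x\otimes a\longmapsto xa.
\]
Its domain is a finite direct sum of modules $P_{w,\N}$. Call $M$ \emph{good} if $\mu_\N$ is bijective for $\N\gg0$. By Lemma \ref{lem independent}, this does not depend on $E$. If we generate $M\oplus M'$ by the union of generating sets of the summands, then its map $\mu_\N$ is the direct sum of theirs. So $M\oplus M'$ is good if and only if $M$ and $M'$ are both good.

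Now take $M=P_{v,\n}$, $E=\{p_v\}$ and $\N\ge\n$. The elements $s_\lambda$ with $\lambda\in v\Lambda^{\N-\n}w$ span $E_\N p_w$, and they are linearly independent by (KP3), since $p_w\ne0$. Hence $h(P_{v,\n})=c_{v,\n}$, and $\mu_\N$ is the isomorphism \eqref{expand}. Thus each $P_{v,\n}$ is good, and therefore so is every finitely generated graded projective module. In particular, every such module is a finite direct sum of modules $P_{w,\N}$. This proves the first assertion, and injectivity follows from Lemma \ref{lem injective}.
\end{proof}

\subsection{The path count of a homology class}

\begin{prop}\label{pro H}
The classes $[\chi_{v,\n}]$ generate $H_0^{\gr}(\G_\Lambda)$ as a group and $H_0^{\gr}(\G_\Lambda)^+$ as a monoid. There is an injective homomorphism $h':H_0^{\gr}(\G_\Lambda)\to\D$ sending $[\chi_{v,\n}]$ to $c_{v,\n}$.
\end{prop}

\begin{proof}
We have $Z(\lambda,\mu)=\bigsqcup_{\nu\in s(\lambda)\Lambda^\m}Z(\lambda\nu,\mu\nu)$ for all $\m\in\NN^k$. So a compact open subset of $\G_\Lambda$ is a finite union of sets $Z(\lambda,\mu)$ in which all the $\lambda$ have the same degree, and any two such sets are equal or disjoint. Likewise, a compact open subset of $\Lambda^\infty$ is a finite disjoint union of sets $Z(\lambda)$. Hence the nonnegative functions in $C_c(\Lambda^\infty\times\ZZ^k,\ZZ)$ are the finite sums of functions $\chi_{\lambda,\n}$, and $\image\partial$ is generated by the differences
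\begin{equation}\label{boundaries}
\chi_{\mu,\n-d(\mu)}-\chi_{\lambda,\n-d(\lambda)},\qquad s(\lambda)=s(\mu),\quad\n\in\ZZ^k.
\end{equation}
In particular $[\chi_{\lambda,\n}]=[\chi_{s(\lambda),\n+d(\lambda)}]$. This proves the first assertion. Since $\chi_{v,\n}=\sum_{\lambda\in v\Lambda^{\N-\n}}\chi_{\lambda,\n}$, it also shows that the classes $[\chi_{v,\n}]$ satisfy \eqref{talrel}.

Choose $z_w\in Z(w)$ for each vertex $w$. For $f\in C_c(\Lambda^\infty\times\ZZ^k,\ZZ)$, put
\[
h'(f)(\N):=\sum_{\lambda\in\Lambda}f\big(\lambda z_{s(\lambda)},\,\N-d(\lambda)\big)\,s(\lambda).
\]
The sum is finite, because $f$ has compact support and $\Lambda$ is row-finite, and it is additive in $f$. If $f=\chi_{\mu,\n}$ and $\N\ge\n+d(\mu)$, the paths which contribute are exactly the $\mu\nu$ with $\nu\in s(\mu)\Lambda^{\N-\n-d(\mu)}$. Thus, as germs,
\[
h'(\chi_{\mu,\n})=c_{s(\mu),\n+d(\mu)}.
\]
So $h'$ kills the differences \eqref{boundaries} and descends to $H_0^{\gr}(\G_\Lambda)$. It is injective there by Lemma \ref{lem injective}.
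\end{proof}

\begin{thm}[{\cite[Theorem 4.6]{HMPS}}]\label{th homology}
Let $\Lambda$ be a row-finite $k$-graph without sources and $\F$ a field. There is a $\ZZ[\ZZ^k]$-module isomorphism
\[
\Phi:H_0^{\gr}(\G_\Lambda)\longrightarrow K_0^{\gr}(\KP_\F(\Lambda)),\qquad[\chi_{v,\n}]\longmapsto[P_{v,\n}],
\]
which maps $H_0^{\gr}(\G_\Lambda)^+$ onto the positive cone of $K_0^{\gr}(\KP_\F(\Lambda))$. Moreover, $v(\n)\mapsto[P_{v,\n}]$ is a $\ZZ^k$-monoid isomorphism from $T_\Lambda$ onto that cone.
\end{thm}

\begin{proof}
By Propositions \ref{pro K} and \ref{pro H}, the maps $h$ and $h'$ are isomorphisms onto the subgroup of $\D$ generated by the $c_{v,\n}$. So $\Phi:=h^{-1}h'$ is an isomorphism sending $[\chi_{v,\n}]$ to $[P_{v,\n}]$. These elements generate the two positive cones, and $\ZZ^k$ acts on both families by translating $\n$. Hence $\Phi$ matches the cones and is equivariant.

By \eqref{expand}, the rule $v(\n)\mapsto[P_{v,\n}]$ defines an equivariant homomorphism on $T_\Lambda$. Its image is the positive cone by Proposition \ref{pro K}. It is injective because, by Lemma \ref{lem injective}, its composite with $h$ is.
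\end{proof}

\begin{rmk}
The proof of Lemma \ref{lem injective} gives a formula for the inverse. If $E$ is any finite homogeneous generating set of a graded projective module $P$, then
\[
\Phi^{-1}([P])=\sum_{w\in\Lambda^0}\dim_\F(E_\N p_w)\,[\chi_{w,\N}]\qquad\text{for }\N\gg0.
\]
\end{rmk}

\section{Lifting bridging homomorphisms}\label{sec lifting}

In this section $\Lambda$ and $\Omega$ are $k$-graphs with finitely many vertices. We write $A=\KP_\F(\Lambda)$ and $B=\KP_\F(\Omega)$, and denote the generators of $B$ by $q_w,t_\omega,t_\omega^*$. Using Theorem \ref{th homology}, we regard the talented monoids as subsets of the graded Grothendieck groups. Thus $[A]=\sum_{v\in\Lambda^0}v(0)$ and $[B]=\sum_{w\in\Omega^0}w(0)$.

\subsection{Bridging matrices}
Given a matrix $R\in\mathbb{M}_{\Lambda^0\times\Omega^0}(\NN)$, fix a set $X$ with maps $r:X\to\Lambda^0$ and $s:X\to\Omega^0$ such that exactly $R(v,w)$ elements have range $v$ and source $w$. We write $vX=r^{-1}(v)$, and we write $Y*Y'$ for the set of pairs $(y,y')\in Y\times Y'$ with $s(y)=r(y')$. The following is \cite[Definition 6.5]{HMPS}, with its commutative diagram written out on elements.

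\begin{dfn}\label{def bridging}
The matrix $R$ is a \emph{bridging matrix} if there are bijections
\[
\mathfrak f_i:\Lambda^{\e_i}*X\longrightarrow X*\Omega^{\e_i},\qquad(\alpha,g)\longmapsto(\alpha\cdot g,\ \alpha|_g)\qquad(1\le i\le k),
\]
with $r(\alpha\cdot g)=r(\alpha)$ and $s(\alpha|_g)=s(g)$, such that
\begin{equation}\label{hexagon}
\alpha\cdot(\beta\cdot g)=\beta'\cdot(\alpha'\cdot g)\qquad\text{and}\qquad
(\alpha|_{\beta\cdot g})(\beta|_g)=(\beta'|_{\alpha'\cdot g})(\alpha'|_g)
\end{equation}
whenever $\alpha\beta=\beta'\alpha'$ with $\alpha,\alpha'\in\Lambda^{\e_i}$, $\beta,\beta'\in\Lambda^{\e_j}$, $i<j$, and $g\in s(\beta)X$.
\end{dfn}

\begin{dfn}\label{def bridging hom}
A $\ZZ[\ZZ^k]$-module homomorphism $\mathfrak h:K_0^{\gr}(A)\to K_0^{\gr}(B)$ is a \emph{bridging homomorphism} if $\mathfrak h([A])=[B]$ and, for some bridging matrix $R$ and some $\rr\in\ZZ^k$,
\begin{equation}\label{hR}
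\mathfrak h(v(0))=\sum_{w\in\Omega^0}R(v,w)\,w(\rr)=\sum_{g\in vX}s(g)(\rr)\qquad(v\in\Lambda^0).
\end{equation}
\end{dfn}

In \cite[Definition 6.11]{HMPS}, a particular matrix satisfying \eqref{hR} is required to be a bridging matrix. Every bridging homomorphism in that sense is thus covered by Definition \ref{def bridging hom}.

\subsection{A formula for the lift}
We first turn the condition $\mathfrak h([A])=[B]$ into elements of $B$.

\begin{lem}\label{lem frame}
Let $\mathfrak h$, $X$ and $\rr$ be as above. There are elements $u_g\in B_\rr\,q_{s(g)}$, for $g\in X$, such that
\begin{equation}\label{frame}
u_g^*u_{g'}=\delta_{g,g'}\,q_{s(g)}\qquad\text{and}\qquad\sum_{g\in X}u_gu_g^*=1.
\end{equation}
\end{lem}

\begin{proof}
Summing \eqref{hR} over $v$ gives $\sum_{g\in X}s(g)(\rr)=\sum_{w\in\Omega^0}w(0)$. Comparing Hilbert functions, we find $\N$ with $\N\ge\rr$ and $\N\ge0$ such that
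\[
\sum_{(g,\omega)\in X*\Omega^{\N-\rr}}s(\omega)=\sum_{\eta\in\Omega^\N}s(\eta)\qquad\text{in }\ZZ\Omega^0.
\]
So there is a bijection $b:X*\Omega^{\N-\rr}\to\Omega^\N$ with $s(b(g,\omega))=s(\omega)$. Put
\[
u_g:=\sum_{\omega\in s(g)\Omega^{\N-\rr}}t_{b(g,\omega)}\,t_\omega^*\ \in\ B_\rr\,q_{s(g)}.
\]
By (KP3) and (KP4), we have $u_g^*u_{g'}=\delta_{g,g'}\sum_{\omega\in s(g)\Omega^{\N-\rr}}t_\omega t_\omega^*=\delta_{g,g'}q_{s(g)}$ and $\sum_gu_gu_g^*=\sum_{\eta\in\Omega^\N}t_\eta t_\eta^*=1$.
\end{proof}

\begin{thm}[{\cite[Theorem 6.12]{HMPS}}]\label{th lifting}
Let $\Lambda$ and $\Omega$ be row-finite $k$-graphs without sources and with finitely many vertices. Every bridging homomorphism $\mathfrak h:K_0^{\gr}(\KP_\F(\Lambda))\to K_0^{\gr}(\KP_\F(\Omega))$ equals $K_0^{\gr}(\psi)$ for some unital graded $\F$-algebra homomorphism $\psi:\KP_\F(\Lambda)\to\KP_\F(\Omega)$.
\end{thm}

\begin{proof}
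Take the elements $u_g$ of Lemma \ref{lem frame}. For a vertex $v$ and an edge $\alpha$ of $\Lambda$, put
\begin{equation}\label{formula}
S_v:=\sum_{g\in vX}u_gu_g^*\in B_0,\qquad
S_\alpha:=\sum_{g\in s(\alpha)X}u_{\alpha\cdot g}\,t_{\alpha|_g}\,u_g^*\in B_{d(\alpha)}.
\end{equation}

\emph{Edges.} By \eqref{frame}, the $S_v=S_v^*$ are orthogonal idempotents with sum $1$, and $S_{r(\alpha)}S_\alpha=S_\alpha=S_\alpha S_{s(\alpha)}$. Let $(\alpha,g),(\beta,g')\in\Lambda^{\e_i}*X$. By \eqref{frame} and (KP3), the product $(u_{\alpha\cdot g}t_{\alpha|_g})^*(u_{\beta\cdot g'}t_{\beta|_{g'}})$ is $q_{s(g)}$ if $\mathfrak f_i(\alpha,g)=\mathfrak f_i(\beta,g')$, and is zero otherwise. Since $\mathfrak f_i$ is injective,
\begin{equation}\label{edge3}
S_\alpha^*S_\beta=\delta_{\alpha,\beta}\,S_{s(\alpha)}\qquad(\alpha,\beta\in\Lambda^{\e_i}).
\end{equation}
Next, $S_\alpha S_\alpha^*=\sum_{g\in s(\alpha)X}(u_{\alpha\cdot g}t_{\alpha|_g})(u_{\alpha\cdot g}t_{\alpha|_g})^*$. Since $\mathfrak f_i$ is a bijection preserving ranges,
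\begin{equation}\label{edge4}
\sum_{\alpha\in v\Lambda^{\e_i}}S_\alpha S_\alpha^*=\sum_{g'\in vX}\ \sum_{\omega\in s(g')\Omega^{\e_i}}u_{g'}\,t_\omega t_\omega^*\,u_{g'}^*=S_v.
\end{equation}
Finally, for edges $\alpha,\beta$ with $s(\alpha)=r(\beta)$, we have
\[
S_\alpha S_\beta=\sum_{g\in s(\beta)X}u_{\alpha\cdot(\beta\cdot g)}\;t_{(\alpha|_{\beta\cdot g})(\beta|_g)}\;u_g^*.
\]
So \eqref{hexagon} gives, term by term,
\begin{equation}\label{square}
S_\alpha S_\beta=S_{\beta'}S_{\alpha'}\qquad\text{for all edges with }\alpha\beta=\beta'\alpha'.
\end{equation}

\emph{Paths.} We pass to paths in the usual way (compare \cite{HRSW}). If $\lambda=\alpha_1\cdots\alpha_l$ is a product of edges, put $S_\lambda:=S_{\alpha_1}\cdots S_{\alpha_l}$. There is exactly one factorisation of $\lambda$ into edges for each ordering of the degrees $d(\alpha_1),\dots,d(\alpha_l)$. Interchanging two adjacent distinct degrees replaces a subword $\alpha\beta$ by $\beta'\alpha'$, where $\alpha\beta=\beta'\alpha'$. Hence $S_\lambda$ is well defined by \eqref{square}.

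The elements $S_\lambda,S_\lambda^*$ now satisfy (KP1) and (KP2). For (KP3), factor $\lambda$ and $\mu$ with the same sequence of degrees, and apply \eqref{edge3} repeatedly in the middle of $S_\lambda^*S_\mu$. Relation (KP4) follows by induction from \eqref{edge4}, since
\[
\sum_{\lambda\in v\Lambda^{\n+\e_i}}S_\lambda S_\lambda^*
=\sum_{\mu\in v\Lambda^\n}S_\mu\Big(\sum_{\alpha\in s(\mu)\Lambda^{\e_i}}S_\alpha S_\alpha^*\Big)S_\mu^*
=\sum_{\mu\in v\Lambda^\n}S_\mu S_\mu^*.
\]
So $s_\lambda\mapsto S_\lambda$, $s_\lambda^*\mapsto S_\lambda^*$ defines a unital graded homomorphism $\psi:A\to B$.

\emph{The induced map.} By \eqref{frame}, we have $S_vB=\bigoplus_{g\in vX}u_gB$, and left multiplication by $u_g$ is a graded isomorphism $(q_{s(g)}B)(-\rr)\to u_gB$. Therefore
\[
K_0^{\gr}(\psi)(v(0))=[p_vA\otimes_AB]=[S_vB]=\sum_{g\in vX}s(g)(\rr)=\mathfrak h(v(0)).
\]
The classes $v(0)$ generate the $\ZZ[\ZZ^k]$-module $K_0^{\gr}(A)$ by Proposition \ref{pro K}, so $K_0^{\gr}(\psi)=\mathfrak h$.
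\end{proof}

\begin{rmk}
The lift commutes with the involutions, and the formula \eqref{formula} has integer coefficients. In rank one, lifts with these properties were obtained by Arnone \cite{Arnone}.
\end{rmk}

\begin{example}
Take the $2$-graphs, the matrix $R=(1\ \ 1)$ and the bijections of \cite[Example 6.8]{HMPS}, with $\rr=0$. In Lemma \ref{lem frame} we may choose $\N=0$, so that $u_g=q_{s(g)}$. In the notation of that example, \eqref{formula} becomes
\[
\psi(s_{f_1})=t_{\alpha_1}+t_{\alpha_3},\qquad
\psi(s_{f_2})=t_{\alpha_2}+t_{\alpha_4},\qquad
\psi(s_e)=t_{\gamma_1}+t_{\gamma_2}.
\]
\end{example}

\section{Further directions}\label{sec future}

Whether the bridging condition is necessary for lifting is asked in \cite[\S7]{HMPS}, and we do not settle this here. In the proof of Theorem \ref{th lifting}, condition \eqref{hexagon} is used only to obtain \eqref{square}. This suggests restricting the question to lifts which, like \eqref{formula}, involve no scalars.

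\begin{prob}
Let $\psi:\KP_\F(\Lambda)\to\KP_\F(\Omega)$ be a unital graded homomorphism which commutes with the involutions and sends each $s_\lambda$ to a sum of monomials $t_\omega t_\eta^*$ whose bisections $Z(\omega,\eta)$ are pairwise disjoint. Is $K_0^{\gr}(\psi)$ a bridging homomorphism?
\end{prob}

\end{document}
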